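\documentclass[a4paper]{amsart}
\usepackage{url}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}

\providecommand{\ccc}{\textup{ccc}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Lang}{\mathcal{L}}
\DeclareMathOperator{\Coll}{Coll}

\title[Lightface $\Sigma^1_2$-indescribability and ccc absoluteness]{Lightface $\Sigma^1_2$-indescribability and ccc absoluteness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Schrittesser proved that $\Sigma^1_3$-absoluteness for $\ccc$ forcing, together with the inaccessibility of $\omega_1$ to reals, is equiconsistent with a lightface $\Sigma^1_2$-indescribable cardinal. We give a short proof that these hypotheses make $\omega_1$ such a cardinal in $L$, and that they hold after the L\'evy collapse of any such cardinal. The lower bound uses a tree of first-order theories ordered by inclusion, one ordinary specialization and one ordinary almost disjoint coding. It needs no fine structure and no infinite iteration.
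\end{abstract}

\maketitle

\section{Introduction}

This note concerns the strength of generic absoluteness at the first level beyond Shoenfield's theorem. The two hypotheses involved are the following.

\begin{dfn}
For a class $\Gamma$ of forcing notions, $\Sigma^1_3$-Abs$(\Gamma)$ says that $H_{\omega_1}^V\prec_{\Sigma_2}H_{\omega_1}^{V^P}$ for all $P\in\Gamma$. Equivalently, no forcing in $\Gamma$ changes the truth value of a $\Sigma^1_3$ statement with real parameters.
\end{dfn}

\begin{dfn}
$\Omega$ says that $\omega_1$ is \textit{inaccessible to reals}, that is, $\omega_1^{L[r]}$ is countable for every real $r$.
\end{dfn}

The table lists some known consistency strengths. For background see \cite{BF,F}, and the expositions \cite{Fnotes,Holy}.
\begin{center}
\begin{tabular}{c|c|c|c}
$\Gamma$ & $\ccc$ & proper & all set forcing\\ \hline
$\Sigma^1_3$-Abs$(\Gamma)$ & ZFC & ZFC & reflecting\\
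$\Sigma^1_3$-Abs$(\Gamma)\wedge\Omega$ & lightface $\Sigma^1_2$-indescribable & reflecting & reflecting
\end{tabular}
\end{center}
The lower left entry is the main theorem of Schrittesser \cite{S}. We reprove it as Theorem~\ref{main}, with the same conclusions about $L$ and about the L\'evy collapse.

For the lower bound we keep the plan of \cite{S}, which builds on Harrington and Shelah \cite[Theorem~C]{HS}. A failure of reflection in $L$ gives an Aronszajn tree, and the tree is used to force a real with a $\Pi^1_2$ property that is incompatible with $\Omega$. In \cite{S} the tree consists of collapsed $\Sigma_1$-Skolem hulls, ordered by embeddings and then modified at limit levels. The real comes from an iteration of length $\omega$, each stage of which adds infinitely many continuous specializing maps coding those of the previous stage. The decoding follows an auxiliary club and constructs branches at limit stages.

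Two changes remove this apparatus. First, the nodes of our tree are complete theories, with one new constant at each level. The tree axioms are then evident, and a node on level $\alpha$ can be computed from a given well-order of $\alpha$, for every $\alpha$. Second, \textit{any} specializing function turns the predecessors of this node into a real coding $\alpha$. These reals are distinct, so a single almost disjoint coding can attach to each of them the data needed to compute the next. Limit stages of the decoding are just unions. For the upper bound, we replace the use of tree representations and ranking functions by a count of the elements of a Boolean subalgebra.

The tools are classical. Specialization by finite conditions is due to Baumgartner, Malitz and Reinhardt \cite{BMR}. Almost disjoint coding, with the device of computing each coding set from what has already been decoded, comes from Jensen and Solovay \cite{JS}. Making a decoding work in countable models is the idea of David's trick \cite{D}. Constructible trees whose branches would produce impossible levels of $L$ are usually credited to Silver; for further work on coding along trees, by Neeman and Norwood, see \cite{N}. The subalgebra count is part of an argument of Kunen and Harrington--Shelah, reproduced in \cite{HW}.

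\section{Notation and classical facts}\label{facts}

By a real we mean a subset of $V_\omega$. We use the basic theory of forcing and of the L\'evy collapse, Shoenfield absoluteness, L\'evy's theorem that $H_\lambda\prec_{\Sigma_1}V$ for uncountable cardinals $\lambda$, and the equivalence of $\Sigma^1_{n+1}$ with $\Sigma_n$ over $H_{\omega_1}$ for $n\geq1$; see \cite{J}. Recall that there is a sentence whose transitive set models are exactly the $L_\beta$ with $\beta>\omega$ a limit, and that a single formula defines a well-order of each of these \cite[\S3]{K}.

$ZF^-$ is $ZF$ without Power Set, formulated with Collection. Its transitive models admit definitions by recursion. They are closed under, and compute correctly, the operations giving $L_\beta$ from $\beta$, the theory of a structure, and the collapse of a well-founded relation.

For a tree $T$, we write $T_\xi$ for level $\xi$, and $T\res\alpha$ for $\bigcup_{\xi<\alpha}T_\xi$. An \textit{Aronszajn tree} has height $\omega_1$, countable levels and no uncountable chain. We need two textbook forcings, and recall the usual proofs for completeness.

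\begin{fct}[\cite{BMR}]\label{special}
If $T$ is an Aronszajn tree, some $\ccc$ forcing adds a function $f\colon T\to\omega$ which is injective on every chain.
\end{fct}

\begin{proof}
Force with the finite partial functions from $T$ to $\omega$ that are injective on chains. By density, the generic function is total. Suppose $(q_\alpha)_{\alpha<\omega_1}$ is an antichain. After thinning out, the domains form a $\Delta$-system, the conditions agree on its root, and $q_\alpha$ has further nodes $u^1_\alpha,\dots,u^k_\alpha$, with $k$ fixed. As levels are countable, we may also assume that $u^i_\alpha$ has smaller height than $u^j_\beta$ whenever $\alpha<\beta$. So for $\alpha<\beta$, incompatibility gives $i,j$ with $u^i_\alpha<_Tu^j_\beta$. Fix a uniform ultrafilter $U$ on $\omega_1$. For each $\alpha$ there are $i,j$ with $\{\beta\mid u^i_\alpha<_Tu^j_\beta\}\in U$, and one pair $i,j$ works for uncountably many $\alpha$. Any two of the corresponding nodes $u^i_\alpha$ have a common upper bound. They therefore form an uncountable chain, a contradiction.
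\end{proof}

A real $z$ \textit{codes} $y$ if $z$ is a well-founded relation on $\omega$ and $\pi(0)=y$, where $\pi(n)=\{\pi(m)\mid (m,n)\in z\}$. Every $y\in H_{\omega_1}$ has a code. For reals $r,w$ and $u\in V_\omega$, put
\[
A_{w,u}=\{(u,k,w\cap V_k)\mid k<\omega\},
\]
and let $D(r,w)$ be the set, if any, coded by $\{u\in V_\omega\mid r\cap A_{w,u}\text{ is finite}\}$. When $D(r,w)$ is defined, any transitive model of $ZF^-$ containing $r$ and $w$ computes it correctly.

\begin{fct}[\cite{JS}]\label{adcoding}
Let $(w_\alpha)_{\alpha<\omega_1}$ be distinct reals, and let $y_\alpha\in H_{\omega_1}$ for $\alpha<\omega_1$. Some $\ccc$ forcing adds a real $r$ with $D(r,w_\alpha)=y_\alpha$ for all $\alpha$.
\end{fct}

\begin{proof}
Choose a code $z_\alpha$ for each $y_\alpha$. The sets $A_{w_\alpha,u}$ are infinite and pairwise almost disjoint. A condition is a pair $(c,F)$, where $c\subseteq V_\omega$ is finite and $F$ is a finite family of sets $A_{w_\alpha,u}$ with $u\in z_\alpha$. An extension may enlarge both coordinates, but may not add points of $\bigcup F$ to $c$. Conditions with the same $c$ are compatible, so the forcing is $\ccc$. Let $r$ be the union of the first coordinates in the generic filter. If $u\in z_\alpha$, densely many conditions have $A_{w_\alpha,u}\in F$, so $r\cap A_{w_\alpha,u}$ is finite. If $u\notin z_\alpha$, then $A_{w_\alpha,u}\setminus\bigcup F$ is infinite for every condition, so by density $r\cap A_{w_\alpha,u}$ is infinite.
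\end{proof}

\section{Lightface $\Sigma^1_2$-indescribability}\label{indescribable}

\begin{dfn}[\cite{S}]
A cardinal $\kappa$ is \textit{lightface $\Sigma^1_2$-indescribable} if it is inaccessible and, for $p\in V_\kappa$ and first-order $\Phi$, every sentence $\exists X\forall Y\,\Phi(X,Y,p)$ true in $V_\kappa$ is true in some $V_\xi$ with $\xi<\kappa$ and $p\in V_\xi$. Here $X$ and $Y$ range over all subsets of the structure.
\end{dfn}

The next two facts are routine translations, needed only for the upper bound. Versions of both occur in \cite{S}.

\begin{fct}\label{reflect}
Let $\kappa$ be lightface $\Sigma^1_2$-indescribable, $p\in V_\kappa$, and $\sigma$ a $\Sigma_2$ formula. If $H_{\kappa^+}\vDash\sigma(p)$, then $H_{\xi^+}\vDash\sigma(p)$ for some inaccessible $\xi<\kappa$ with $p\in V_\xi$.
\end{fct}

\begin{proof}
Write $\sigma(p)$ as $\exists x\forall y\,\phi(x,y,p)$, where $\phi$ is $\Delta_0$. Let $\xi$ be inaccessible with $p\in V_\xi$, and let $A,B$ range over well-founded extensional structures on subsets of $V_\xi$. Up to isomorphism these are the transitive sets in $H_{\xi^+}$. Hence $H_{\xi^+}\vDash\sigma(p)$ if and only if
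\begin{quote}
there are $A$ and $x',p'\in A$, with $p'$ collapsing to $p$, such that for every $B$ and every isomorphism $j$ of $A$ onto a transitive part of $B$, we have $B\vDash\forall y\,\phi(j(x'),y,j(p'))$.
\end{quote}
Since $V_\xi$ contains all its subsets of size less than $\xi$, well-foundedness and ``$p'$ collapses to $p$'' are first-order over $V_\xi$. So the displayed condition is a $\Sigma^1_2$ sentence over $V_\xi$, the same one for all such $\xi$. Reflect its conjunction with the $\Pi^1_1$ sentence expressing inaccessibility.
\end{proof}

\begin{fct}\label{star}
For each $\Sigma_2$ formula $\sigma$ there is a $\Sigma_2$ formula $\sigma^*$ with the following property. If $\lambda$ is regular and uncountable, $Q\in H_\lambda$ is a forcing, $q\in Q$, and $\dot a\in H_\lambda$ is a $Q$-name, then
\[
H_\lambda\vDash\sigma^*(Q,q,\dot a)\iff q\Vdash_Q\text{``}H_\lambda\vDash\sigma(\dot a)\text{''}.
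\]
\end{fct}

\begin{proof}
With $\phi$ as above, let $\sigma^*$ say that there is a name $\dot x$ such that $q\Vdash_Q\phi(\dot x,\dot y,\dot a)$ for all names $\dot y$. This is $\Sigma_2$, because the forcing relation for a $\Delta_0$ formula is uniformly $\Delta_1$. The $H_\lambda$ of the extension consists of the values of the names in $H_\lambda$, and mixing such names along an antichain of $Q$ gives another name in $H_\lambda$. The equivalence follows.
\end{proof}

\section{Coding using a tree of theories}\label{coding}

Let $\kappa=\omega_1$, and fix a formula $\theta$ and a parameter $p\in L_\kappa$.

\begin{dfn}
A limit ordinal $\beta>\omega$ is \textit{good} if $p\in L_\beta$ and $L_\beta\vDash\theta(p)$. A countable transitive model $M$ of $ZF^-$ is \textit{suitable} if $p\in M$ and $M\vDash$ ``there are arbitrarily large good ordinals''.
\end{dfn}

Goodness is absolute for transitive models of $ZF^-$ containing $p$. Throughout this section we assume:
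\begin{equation}\tag{$*$}\label{hyp}
\begin{array}{c}
\text{$\kappa$ is inaccessible in $L$, the good ordinals are unbounded in $\kappa$,}\\
\text{and there is $\gamma<(\kappa^+)^L$ such that no $\beta\geq\gamma$ is good.}
\end{array}
\end{equation}
Fix such a $\gamma$, and a well-order $\lhd\in L$ of $\kappa$ of type $\gamma$. For $\alpha<\kappa$, let $\lhd_\alpha$ be its restriction to $\alpha$, let $e_\alpha$ be the isomorphism of $\langle\alpha,\lhd_\alpha\rangle$ onto an ordinal $\gamma_\alpha<\kappa$, and let $\beta_\alpha$ be the least good ordinal $\geq\gamma_\alpha$.

Let $K$ be the transitive closure of $\{p\}$. For $\alpha\leq\kappa$, the language $\Lang_\alpha$ consists of $\in$, a constant $d_a=(0,a)$ for each $a\in K$, and a constant $c_\xi=(1,\xi)$ for each $\xi<\alpha$. For $\alpha<\kappa$, let $t_\alpha$ be the complete $\Lang_\alpha$-theory of
\[
\mathfrak A_\alpha=\langle L_{\beta_\alpha},\in,(a)_{a\in K},(e_\alpha(\xi))_{\xi<\alpha}\rangle .
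\]
Write $t\res\xi$ for the set of $\Lang_\xi$-sentences in a theory $t$, and order
\[
T=\{t_\alpha\res\xi\mid\xi\leq\alpha<\kappa\}
\]
by inclusion. The predecessors of $t_\alpha\res\xi$ are the theories $t_\alpha\res\eta$ with $\eta<\xi$. So $T$ is a tree of height $\kappa$, and $t_\alpha\in T_\alpha$.

\begin{lem}\label{tree}
$T$ is an Aronszajn tree in $V$.
\end{lem}

\begin{proof}
The members of $T_\xi$ are constructible sets of $\Lang_\xi$-sentences. Since $\kappa$ is inaccessible in $L$, there are only countably many of these.

Suppose $T$ has an uncountable chain. Its union $t$ is a complete consistent $\Lang_\kappa$-theory with $t\res\xi\in T$ for all $\xi<\kappa$. In a model of $t$, each nonempty definable class has a $<_L$-least member, so the definable elements form an elementary submodel $N$. Let $N_\xi$ be the set of elements of $N$ definable in $\Lang_\xi$. If $t\res\xi=t_\alpha\res\xi$, then sending each element of $N_\xi$ to the element of $\mathfrak A_\alpha$ with the same definition is an embedding of $\Lang_\xi$-structures.

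Every countable subset of $N$ lies in some $N_\xi$. These embeddings therefore show that $N$ has no infinite descending $\in$-sequence, and that for $a\in K$ the members of $d_a^N$ in $N$ are just the $d_b^N$ with $b\in a$. So $N$ collapses to some $L_\beta$ with $\beta>\omega$ a limit, and $d_p^N$ collapses to $p$. As $\theta(d_p)\in t$, the ordinal $\beta$ is good.

But $t$ says that each $c_\xi$ is an ordinal, and that $c_\xi\in c_\eta$ whenever $\xi\lhd\eta$. Hence $\langle\kappa,\lhd\rangle$ embeds into $\beta$. Thus $\beta\geq\gamma$, contradicting \eqref{hyp}.
\end{proof}

\begin{lem}\label{real}
In some $\ccc$ extension there is a real $r$ such that every suitable model containing $r$ satisfies ``all ordinals are countable''.
\end{lem}

\begin{proof}
First use Fact~\ref{special} to add $f\colon T\to\omega$, injective on chains. For $\alpha<\kappa$ put
\begin{align*}
s_\alpha&=\bigl(\lhd_\alpha,\ f\res(T\res\alpha)\bigr),\\
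w_\alpha&=\bigl\{\bigl(f(t_\alpha\res\xi),f(t_\alpha\res\eta)\bigr)\bigm|\xi\leq\eta<\alpha\bigr\}.
\end{align*}
Each $s_\alpha$ is hereditarily countable. Since $\xi\mapsto f(t_\alpha\res\xi)$ is injective, $w_\alpha$ is a well-order of type $\alpha$ on a subset of $\omega$. In particular the reals $w_\alpha$ are distinct. Now use Fact~\ref{adcoding} to add a real $r$ with
\[
D(r,w_\alpha)=s_{\alpha+1}\quad\text{for all }\alpha<\kappa.
\]
The two-step iteration is $\ccc$.

The sequence $(s_\alpha)_{\alpha<\kappa}$ now obeys a recursion whose only parameters are $p$ and $r$. It starts with $(\emptyset,\emptyset)$ and takes coordinatewise unions at limits. It passes from $s_\alpha$ to $s_{\alpha+1}$ as follows:
\begin{enumerate}
\item from $\alpha$ and the first coordinate of $s_\alpha$, compute $e_\alpha$, $\beta_\alpha$ and $t_\alpha$;
\item from $t_\alpha$ and the second coordinate of $s_\alpha$, compute $w_\alpha$;
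\item output $D(r,w_\alpha)$.
\end{enumerate}

Let $M$ be suitable with $r\in M$. Run this recursion inside $M$, with output $\emptyset$ should a step be undefined, and call the values $s^M_\alpha$. We check by induction that $s^M_\alpha=s_\alpha$ for all ordinals $\alpha\in M$. This is clear at $0$ and at limits. Suppose it holds at $\alpha$. Then $e_\alpha$ and $\gamma_\alpha$ belong to $M$. By suitability $M$ contains a good ordinal above $\gamma_\alpha$, so it finds the true $\beta_\alpha$. All the other operations in (1)--(3) are absolute for transitive models of $ZF^-$. Hence $w_\alpha\in M$ and $s^M_{\alpha+1}=s_{\alpha+1}$.

We have shown that $w_\alpha\in M$ for every ordinal $\alpha\in M$. So every such $\alpha$ is countable in $M$.
\end{proof}

\section{The equiconsistency}

\begin{thm}[Schrittesser \cite{S}]\label{main}
Over $ZFC$, the statement $\Sigma^1_3\textup{-Abs}(\ccc)\wedge\Omega$ is equiconsistent with the existence of a lightface $\Sigma^1_2$-indescribable cardinal. More precisely:
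\begin{enumerate}
\item If $\Sigma^1_3\textup{-Abs}(\ccc)$ and $\Omega$ hold, then $\omega_1$ is lightface $\Sigma^1_2$-indescribable in $L$.
\item If $\kappa$ is lightface $\Sigma^1_2$-indescribable, then $\Coll(\omega,{<}\kappa)$ forces $\Sigma^1_3\textup{-Abs}(\ccc)$ and $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\kappa=\omega_1$. If $\kappa$ were $(\nu^+)^L$, a real $r$ coding $\nu$ would have $\omega_1^{L[r]}=\kappa$, against $\Omega$. So $\kappa$ is inaccessible in $L$, and $L_\kappa=V_\kappa^L$.

Suppose that in $L$ a sentence $\Psi(p)=\exists X\forall Y\,\Phi(X,Y,p)$, with $p\in L_\kappa$, holds in $V_\kappa$ and does not reflect. Let $\theta(p)$ be the following statement in the first-order language of set theory:
\[
\text{``there is no $\xi$ such that $V_\xi$ exists, contains $p$, and satisfies $\Psi(p)$''.}
\]
Then $L_\kappa\vDash\theta(p)$, so by L\"owenheim--Skolem the good ordinals are unbounded in $\kappa$. Choose $\gamma$ with $\kappa<\gamma<(\kappa^+)^L$ such that $L_\gamma$ contains a witness $X\subseteq L_\kappa$ for $\Psi(p)$. If $\beta\geq\gamma$ is a limit, then $L_\beta$ sees that $L_\kappa$ is its $V_\kappa$ and that $X$ witnesses $\Psi(p)$ there. So $\beta$ is not good, and \eqref{hyp} holds.

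By Lemma~\ref{real}, some $\ccc$ forcing makes the following true:
\begin{quote}
there is a real $r$ such that for all $M$, if $M$ is suitable and $r\in M$, then $M\vDash$ ``all ordinals are countable''.
\end{quote}
As satisfaction is $\Delta_1$, this is $\Sigma_2$ over $H_{\omega_1}$ in the parameter $p$. By $\Sigma^1_3$-Abs$(\ccc)$, there is such a real $r$ in $V$.

Now $L_\kappa[r]$ is a model of $ZF^-$ with arbitrarily large good ordinals. By $\Omega$ we can choose $\delta$ with $\omega_1^{L[r]}<\delta<\kappa$ and $p\in L_\delta[r]\prec L_\kappa[r]$. Then $L_\delta[r]$ is suitable and contains $r$, but $\omega_1^{L[r]}$ is uncountable in it. This is a contradiction.

\medskip
(2) Let $G$ be generic for $\Coll(\omega,{<}\kappa)$, so that $\kappa=\omega_1^{V[G]}$, and let $a$ be a real of $V[G]$. For some $\alpha<\kappa$, with $C=\Coll(\omega,{<}\alpha)$, we have $a\in W:=V[G\cap C]$. Since $\kappa$ is inaccessible in $W$, we get $\omega_1^{L[a]}<\kappa$. So $\Omega$ holds in $V[G]$.

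Let $\varphi(a)$ be $\exists x\,\psi(x,a)$, where $x$ ranges over reals and $\psi$ is $\Pi^1_2$. By Shoenfield's theorem $\varphi(a)$ is upward absolute. So assume that a $\ccc$ extension of $V[G]$ contains a witness $x$. We must show that $V[G]\vDash\varphi(a)$.

That extension is generic over $W$ for a two-step iteration of $\kappa$-cc forcings, hence for a $\kappa$-cc complete Boolean algebra. In $W$, take a name $\dot x$ for $x$, and close the countably many Boolean values $\|\check u\in\dot x\|$, $u\in V_\omega$, under complements and joins of fewer than $\kappa$ elements. The result is a subalgebra $B$ of size at most $\kappa^{<\kappa}=\kappa$. By the chain condition, every join equals the join of fewer than $\kappa$ of its terms, so $B$ is a complete subalgebra. The induced $B$-generic extension of $W$ contains $x$, and satisfies $\psi(x,a)$ by Shoenfield's theorem. Passing to an isomorphic copy of $B$, we see that the following holds in $W$ for $\lambda=\kappa^+$:
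\begin{equation}\tag{$\dagger$}\label{forceable}
\text{some condition of some forcing in $H_\lambda$ forces $\varphi(\check a)$.}
\end{equation}

Next we reflect \eqref{forceable}. By L\'evy's theorem we may regard $\varphi$ as a $\Sigma_2$ formula which, provably in $ZFC$, has its intended meaning in every $H_\lambda$ with $\lambda$ regular and uncountable. By Fact~\ref{star}, for all such $\lambda$, \eqref{forceable} is equivalent to $H_\lambda\vDash\sigma(a)$, where $\sigma(a)$ is the $\Sigma_2$ formula ``$\varphi^*(Q,q,\check a)$ for some forcing $Q$ and some $q\in Q$''. Choose a $C$-name $\dot a\in V_\kappa$ for $a$, and $q_0\in G\cap C$ forcing $H_{\kappa^+}\vDash\sigma(\dot a)$. In $V$, Fact~\ref{star} gives
\[
H_{\kappa^+}\vDash\sigma^*(C,q_0,\dot a).
\]
By Fact~\ref{reflect}, the same holds in $H_{\xi^+}$ for some inaccessible $\xi<\kappa$ with $C,\dot a\in V_\xi$. Reading the equivalences backwards, \eqref{forceable} holds in $W$ for $\lambda=\xi^+$.

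Let $Q$ and $q$ witness this. As $\mathcal P(Q)^W$ is countable in $V[G]$, there is in $V[G]$ a filter $h\subseteq Q$ which contains $q$ and is generic over $W$. Then $W[h]\vDash\varphi(a)$, and $V[G]\vDash\varphi(a)$ by upward absoluteness.
\end{proof}

\section*{Open questions}

Of the two forcings in Lemma~\ref{real}, the second is $\sigma$-centered. Our argument does not settle whether the first can be avoided. Does $\Sigma^1_3$-absoluteness for $\sigma$-centered forcing, together with $\Omega$, already make $\omega_1$ lightface $\Sigma^1_2$-indescribable in $L$?

\end{document}
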